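# Derivations of enveloping algebras and the generic Poisson cohomology of $\mathfrak g^*$

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

**1.1.** Let $\mathfrak g$ be a finite-dimensional Lie algebra over $\mathbb C$. Its bracket extends to a Poisson bracket on $S=S(\mathfrak g)=\mathbb C[\mathfrak g^*]$, given by a linear bivector field $\pi$. The enveloping algebra $U(\mathfrak g)$ is a noncommutative deformation of $S$. The Poisson cohomology of $S$ and the Hochschild cohomology of $U(\mathfrak g)$ are
$$HP^*(S)=H^*(\mathfrak g,S),\qquad HH^*(U(\mathfrak g))=H^*(\mathfrak g,U(\mathfrak g)),$$
and symmetrization identifies these two vector spaces. Degree one describes outer derivations, and degree two governs deformations.

**1.2.** Two families are well understood. If $\mathfrak g$ is semisimple, only the trivial isotypic component of $S$ contributes. Then $HP^*(S)=H^*(\mathfrak g)\otimes S^{\mathfrak g}$, which is zero in degrees $1$ and $2$. If $\mathfrak g$ is nilpotent, $S$ becomes the Poisson algebra of a symplectic vector space once its nonzero invariants are inverted [Ve]. Other computations concern particular classes: see [HZ] for dimension three, and [LL] for the first cohomology group of Poisson nilpotent algebras.

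**1.3.** It is natural to ask how far the vanishing found in the semisimple case extends.

Pirashvili [Pi] conjectured that a perfect Lie algebra with $H^*(\mathfrak g,\mathfrak g)=0$ is semisimple; see [BW]. Degree one is not sufficient for this, since there are perfect non-semisimple Lie algebras all of whose derivations are inner [Be, GOR]. One may then ask whether such examples persist when $\mathfrak g$ is replaced by $U(\mathfrak g)$.

In degree two there is Weinstein's linearization problem [We]. A Lie algebra is *nondegenerate* if every formal Poisson structure that vanishes at the origin and has linear part $\pi$ is isomorphic to $\pi$. Semisimple algebras and $\mathfrak{aff}(n)$ are nondegenerate, whereas $\mathfrak{saff}(2)$ and $\mathfrak e(3)$ are not [We, DZ]. The characterization of nondegenerate Lie algebras is posed as an open problem in [DZ, FM].

**1.4.** We compute $HP^*(S)$ in all degrees, after inverting the semi-invariants, for every algebraic Lie algebra. We then apply the result to these two questions.

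Let $\mathfrak g$ be the Lie algebra of a connected linear algebraic group $G$. Let $B$ be the localization of $S$ at its nonzero semi-invariants, and put $K=\mathbb C(\mathfrak g^*)^G$. The identity component of the stabilizer of a general point of $\mathfrak g^*$ is commutative [DV], so it is the product of a torus and a vector group. We write $u$ for the dimension of this vector group.

**Theorem A.** *The $K$-algebra $HP^*(B)$ is an exterior algebra on generators of odd degree. Its Poincaré polynomial is $(1+q)^uP_G(q)$, where $P_G$ is the Poincaré polynomial of the topological space $G$.*

**Theorem B.** *For any finite-dimensional complex Lie algebra $\mathfrak g$, the following are equivalent:*

*i) $\mathfrak g$ is semisimple;*

*ii) every derivation of $U(\mathfrak g)$ is inner;*

*iii) every Poisson derivation of $S(\mathfrak g)$ is Hamiltonian.*

*If $\mathfrak g$ is perfect and not semisimple, then $HH^1(U(\mathfrak g))$ is infinite-dimensional.*

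Suppose now that $\mathfrak g=\mathfrak s\ltimes\mathfrak n$, with $\mathfrak s$ semisimple and $\mathfrak n$ nilpotent. Every perfect Lie algebra has this form. In this situation we always take $G=G_0\ltimes\exp\mathfrak n$, with $G_0$ semisimple and simply connected.

**Theorem C.** *Let $\mathfrak g$ have nilpotent radical.*

*i) If $u\ge2$, there is a Poisson structure, analytic near the origin and with linear part $\pi$, whose generic rank exceeds that of $\pi$. In particular $\mathfrak g$ is degenerate.*

*ii) If $u\le1$, every formal Poisson structure with linear part $\pi$ has the same generic rank as $\pi$.*

Theorem B answers the question about $U(\mathfrak g)$ completely. It does not prove Pirashvili's conjecture, which concerns the single summand $\mathfrak g$ of $S$. For algebras with nilpotent radical we shall see that $u=0$ means semisimple. Theorem C therefore decides Weinstein's problem in this class except when $u=1$, a case that we do not settle.

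The method is as follows. Over an algebraic closure of $K$, the spectrum of $B$ is a single affine coadjoint orbit. The Poisson complex thereby becomes the complex of differential forms on $G$ that are invariant under the stabilizer. The vector part of the stabilizer contributes $u$ classes of degree one. What remains is reductive, and we only have to take its trivial isotypic component. A second isotypic decomposition, under a torus, shows that $u>0$ as soon as $\mathfrak n\neq0$.

**1.5.** Section 2 computes $u$ for a simple family. Section 3 carries out the reduction to one orbit, and Section 4 proves Theorem A. Sections 5 and 6 treat degrees one and two. The last section gives a family of perfect algebras in which $u$ takes arbitrarily large values, for any prescribed nonzero Levi factor.

## 2 A first family of examples

**2.1.** Let $V_n$ be the simple $\mathfrak{sl}_2$-module of dimension $n+1$, where $n\ge1$. The algebra $\mathfrak g=\mathfrak{sl}_2\ltimes V_n$ is perfect, and $P_G(q)=1+q^3$.

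Suppose that $n\geq3$. A general $\xi\in\mathfrak g^*$ restricts to an element $v\in V_n^*$ whose stabilizer in $\mathfrak{sl}_2$ is zero. The stabilizer $\mathfrak g_\xi$ is then the orthogonal of $\mathfrak{sl}_2\cdot v$ in $V_n$. Hence $u=n-2$.

**2.2.** For $n=2$ we have $\mathfrak g=\mathfrak{sl}_2\otimes\mathbb C[t]/(t^2)$, and $u=1$ by Section 7.

For $n=1$, let $e,h,f$ be the usual basis of $\mathfrak{sl}_2$. Let $x,y$ be a weight basis of $V_1$ with $[e,y]=x$ and $[f,x]=y$. The general stabilizer has dimension one, and it is spanned by the differential of the invariant
$$C=ey^2+hxy-fx^2.$$
The component of $dC$ in $\mathfrak{sl}_2$ is the matrix $\begin{pmatrix}xy&y^2\\-x^2&-xy\end{pmatrix}$, which is nilpotent. So $u=1$ again.

**2.3. Remark.** The last example shows that the vector part of the stabilizer need not lie in the unipotent radical of $G$.

## 3 Reduction to a single orbit

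**3.1. Hypotheses and notation.** In Sections 3 and 4, $G\subseteq GL_N(\mathbb C)$ is any connected algebraic group. We write $2k$ for the generic rank of $\pi$ and $r=\dim\mathfrak g-2k$ for the index of $\mathfrak g$. We write $E$ for the set of nonzero semi-invariants of $S$, so that $B=S[E^{-1}]$.

Since $S$ is factorial and $G$ is connected, every nonzero semi-invariant rational function is a quotient of two elements of $E$. In particular $K=B^G$, and this is the Poisson centre of $B$. A multiderivation of $B$ is freely determined by its values on $\mathfrak g$, so $HP^*(B)=H^*(\mathfrak g,B)$.

By Rosenlicht's theorem, $K$ has transcendence degree $r$. Fix a transcendence basis $C_1,\dots,C_r$. Each differential $dC_i$ is a $G$-invariant element of $B\otimes\mathfrak g$, and $dC_i(\xi)\in\mathfrak g_\xi$ wherever $C_i$ is regular.

**3.2.** We first remove the singular set of $\pi$ by inverting one semi-invariant.

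**Lemma 1.** *There is an $s\in E$ such that the $C_i$ lie in $S[s^{-1}]$, and such that $dC_1(\xi),\dots,dC_r(\xi)$ is a basis of $\mathfrak g_\xi$ whenever $s(\xi)\ne0$. This also holds for points $\xi$ with coordinates in any extension of $\mathbb C$.*

**Proof.** Let $s_0\in E$ be a common denominator of the $C_i$. By generic smoothness there is a nonzero polynomial $p$ such that the $dC_i$ are independent at every point where $s_0$ and $p(C_1,\dots,C_r)$ do not vanish.

Contract $\pi^k$ with a constant volume form on $\mathfrak g^*$. The result is a semi-invariant $r$-form $\theta$. It vanishes exactly where the rank of $\pi$ is less than $2k$, and elsewhere it spans $\Lambda^r\mathfrak g_\xi$. Consequently
$$\theta=\rho\;dC_1\wedge\dots\wedge dC_r$$
for a nonzero semi-invariant rational function $\rho$.

Write $\rho$ and $p(C_1,\dots,C_r)$ as quotients of elements of $E$. Let $s$ be the product of $s_0$ with these numerators and denominators. Where $s\neq0$, the $dC_i$ are independent and $\theta\neq0$. This is the first assertion.

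By the Nullstellensatz, the coefficients of $\theta$ generate the unit ideal of $S[s^{-1}]$, and so do those of $dC_1\wedge\dots\wedge dC_r$. This gives the second assertion. $\Box$

**Lemma 2.** *Let $\xi$ be a point with coordinates in an algebraically closed extension of $\mathbb C$, and suppose that $s(\xi)\neq0$. Then $G_\xi^\circ$ is central in $G_\xi$. Write $G_\xi^\circ=T\times W$, with $T$ a torus and $W$ a vector group. Then*
$$\dim W=r-\operatorname{rank}\Gamma(\xi),\qquad\text{where }\ \Gamma=\big(\operatorname{tr}(dC_i\,dC_j)\big)_{i,j}\in M_r(K).$$

**Proof.** The group $G_\xi$ fixes each $dC_i(\xi)$. So it acts trivially on $\mathfrak g_\xi$, and it centralizes $G_\xi^\circ$.

Write $\mathfrak g_\xi=\mathfrak t\oplus\mathfrak w$. The elements of $\mathfrak w$ are nilpotent matrices commuting with $\mathfrak g_\xi$, so they are orthogonal to $\mathfrak g_\xi$ for the trace form. On $\mathfrak t$ this form is nondegenerate, because it is positive definite on the lattice of cocharacters. Its kernel on $\mathfrak g_\xi$ is therefore $\mathfrak w$. $\Box$

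Thus the integer $u$ of 1.4 is well defined, and $u=r-\operatorname{rank}_K\Gamma$.

**3.3.** Let $L$ be an algebraic closure of $K$, and put $O=\operatorname{Spec}(B\otimes_KL)$.

**Proposition 3.**

*i) The scheme $O$ is an affine variety over $L$, and it is a single coadjoint orbit of $G_L$.*

*ii) For $\xi\in O(L)$, the vector part of $G_\xi^\circ$ has dimension $u$.*

*iii) If $G$ has no nontrivial character, then $O$ is closed in $\mathfrak g_L^*$.*

**Proof.** The weights of the elements of $E$ generate a subgroup of the character group of $G$. This subgroup is finitely generated, say by the weights of $s_1,\dots,s_m\in E$. Every element of $E$ is then a Laurent monomial in the $s_i$ times an element of $K$. So $B$ is generated over $K$ by $\mathfrak g$ and $(s_1\cdots s_m)^{-1}$.

It follows that $O$ is an affine, locally closed, $G_L$-stable subscheme of $\mathfrak g_L^*$. If $G$ has no nontrivial character we can take $m=0$, which proves *iii)*.

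The derivations defined by $\mathfrak g$ annihilate every rational function that is algebraic over $K$. Hence $K$ is algebraically closed in $\mathbb C(\mathfrak g^*)$. So $O$ is integral, and its dimension is $\dim\mathfrak g-r=2k$.

Since $s$ is invertible on $O$, Lemma 1 shows that every orbit in $O$ has dimension $2k$. Every orbit is therefore open in $O$, and there is only one. This proves *i)*.

Finally, a point $\xi\in O(L)$ is a homomorphism of $K$-algebras $B\to L$. So $\Gamma(\xi)=\Gamma$, and Lemma 2 gives *ii)*. $\Box$

**3.4. Remark.** The geometry in this section is essentially classical. That general coadjoint orbits of a unimodular group are closed is a theorem of Charbonnel [Ch]. The comparison of $\pi^k$ with $dC_1\wedge\dots\wedge dC_r$ is used, for example, in [OV].

## 4 Computation of the cohomology

**4.1. Notation.** We now work over $L$ and drop it from the notation for groups. Fix $\xi\in O(L)$, so that $O\simeq G/G_\xi$, and write $G_\xi^\circ=T\times W$. Let $\Omega$ be the algebraic de Rham complex of $G$. Subgroups of $G$ act on it by right translation.

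The action of $\mathfrak g$ on $L[G/G_\xi]\subseteq L[G]$ is given by right-invariant vector fields. Evaluating forms on these fields identifies $\Omega$ with the Chevalley–Eilenberg algebra $C^*(\mathfrak g,L[G])$. Right translations then act on the coefficients only. We obtain an isomorphism of algebras
$$HP^*(B)\otimes_KL\;\simeq\;H^*(\Omega^{G_\xi}).\tag{1}$$

**4.2.** We take the invariants in two stages.

**Proposition 4.**

*i) There is an isomorphism of graded algebras $H^*(\Omega^W)\simeq H^*_{dR}(G)\otimes\Lambda\mathfrak w^*$. In degree one, the projection onto $\mathfrak w^*$ is given by restricting a form to the subspace $\mathfrak w$ of the tangent space at the identity.*

*ii) The inclusion $\Omega^{G_\xi}\subseteq\Omega^W$ induces an isomorphism in cohomology.*

**Proof.** *i)* By Lemma 2, $W$ is central in $G_\xi$. The map $G/W\to O$ is a principal bundle under the affine group $G_\xi/W$, so $G/W$ is affine.

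A torsor under a vector group over an affine variety is trivial. Identifying $W$ with $L^u$, we therefore obtain a morphism $x=(x_1,\dots,x_u):G\to W$ such that
$$x(gw)=x(g)+w.$$
It gives a $W$-equivariant isomorphism $G\simeq G/W\times W$. In particular $H^*_{dR}(G/W)\simeq H^*_{dR}(G)$. Moreover,
$$\Omega^W=\Omega(G/W)\otimes\Lambda(dx_1,\dots,dx_u),$$
with zero differential on the second factor. This proves *i)*.

*ii)* The group $G_\xi/W$ is reductive, since its identity component is a torus. It acts rationally on $\Omega^W$. So $H^*(\Omega^{G_\xi})$ is the trivial isotypic component of $H^*(\Omega^W)$. We show that this component is everything.

Let $\gamma\in G_\xi$. As $G$ is connected, translation by $\gamma$ acts trivially on $H^*_{dR}(G)$. Hence it acts trivially on $H^*_{dR}(G/W)$. As $\gamma$ commutes with $W$, the function $g\mapsto x_i(g\gamma)-x_i(g)$ is $W$-invariant. So $\gamma$ also fixes the class of $dx_i$. By *i)*, these classes and $H^*_{dR}(G/W)$ generate the algebra. $\Box$

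**4.3. Proof of Theorem A.** Put $A=HP^*(B)$. By Hopf's theorem, $H^*_{dR}(G)$ is an exterior algebra on odd generators, and its Poincaré polynomial is $P_G$. By (1) and Proposition 4, $A\otimes_KL$ is an exterior algebra on odd generators, with Poincaré polynomial $(1+q)^uP_G(q)$.

Let $Q$ be a graded complement of $A_+^2$ in $A_+$. It is concentrated in odd degrees. The natural map $\Lambda Q\to A$ becomes an isomorphism over $L$, so it is an isomorphism. $\Box$

## 5 Degree one: derivations

**5.1. Hypotheses.** In Sections 5 and 6, apart from 5.4, we assume that $\mathfrak g=\mathfrak s\ltimes\mathfrak n$ and $G=G_0\ltimes\exp\mathfrak n$ are as in 1.4. Put $Z=S^G$.

The group $G$ has no nontrivial character. Hence $K=\operatorname{Frac}Z$ and $B=S\otimes_ZK$. Moreover $H^1_{dR}(G)=H^2_{dR}(G)=0$. Since localization is exact, Theorem A gives
$$HP^1(S)\otimes_ZK=HP^1(B)\simeq K^u,\qquad HP^2(B)\simeq\Lambda^2K^u.\tag{2}$$

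**5.2.** We determine when the first of these spaces vanishes.

**Proposition 5.** *We have $u=0$ if and only if $\mathfrak n=0$.*

**Proof.** If $\mathfrak n=0$, the general stabilizer is a maximal torus, so $u=0$.

Conversely, suppose that $u=0$. We work over $L$ with the notation of 4.1, so that $G_\xi^\circ=T$. Decompose $\mathfrak g$ under $T$ as
$$\mathfrak g=\mathfrak c\oplus\mathfrak m,$$
where $\mathfrak c$ is the trivial isotypic component and $\mathfrak m$ is the sum of the others. Then $\mathfrak c$ is the Lie algebra of the centralizer $M$ of $T$. The form $\xi$ is fixed by $T$, so it vanishes on $\mathfrak m$. Consider the affine space
$$F=\{\eta\in\mathfrak g^*\;:\;\eta|_{\mathfrak m}=0,\ \ \eta|_{\mathfrak t}=\xi|_{\mathfrak t}\}.$$
It contains $\xi$, it is stable under $M$, and its dimension is $\dim\mathfrak c-\dim\mathfrak t$. Since $\mathfrak g_\xi=\mathfrak t$, the orbit $M\xi$ has the same dimension, so it is dense in $F$. By Proposition 3, $O$ is closed. Hence $F\subseteq O$.

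We have $\mathfrak t\cap\mathfrak n=0$, because the elements of $\mathfrak t$ are semisimple and those of $\mathfrak n$ are nilpotent. We also have $\mathfrak n=(\mathfrak n\cap\mathfrak c)\oplus(\mathfrak n\cap\mathfrak m)$. Therefore some element of $F$ vanishes on $\mathfrak n$.

As $\mathfrak n$ is an ideal and $O$ is a single orbit, every element of $O$ vanishes on $\mathfrak n$. In other words, $\mathfrak n$ has zero image in the domain $B\otimes_KL$. But $S$ embeds in this ring. So $\mathfrak n=0$. $\Box$

**5.3.** The classes in (2) are detected by their action on invariants. A Poisson derivation of $B$ preserves the Poisson centre $K$, and a Hamiltonian derivation annihilates it. Restriction therefore defines a map
$$a:HP^1(B)\longrightarrow\operatorname{Der}_{\mathbb C}K,$$
which is $K$-linear and preserves commutators.

**Lemma 6.** *The map $a$ is injective.*

**Proof.** Let $X$ be a Poisson derivation with $X(C_i)=0$ for all $i$. Regard $X$ as a cocycle $\mathfrak g\to B$. By Lemma 1, its value at $\xi\in O(L)$ is a linear form vanishing on $\mathfrak g_\xi$. The corresponding $1$-form on $G$ thus vanishes on $\mathfrak w$ at the identity. Since $H^1_{dR}(G)=0$, Proposition 4 shows that its class is zero. $\Box$

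**5.4. Proof of Theorem B.** Here $\mathfrak g$ is arbitrary. Conditions *ii)* and *iii)* both say that $H^1(\mathfrak g,S)=0$. They follow from *i)* by Whitehead's lemma.

Suppose that $\mathfrak g$ is not semisimple. If it is not perfect, then $H^1(\mathfrak g,\mathbb C)$ is a nonzero direct summand of $H^1(\mathfrak g,S)$.

If it is perfect, its radical is nonzero and nilpotent. Then $u\ge1$ by Proposition 5. By (2), $H^1(\mathfrak g,S)$ contains a free $Z$-module of rank one. The fraction field of $Z$ has transcendence degree $r\ge u\geq 1$, so this module is infinite-dimensional over $\mathbb C$. $\Box$

**5.5. Remarks.**

*i)* Theorem B holds over every field of characteristic zero. Indeed, $\mathfrak g$ is defined over a finitely generated subfield, which embeds in $\mathbb C$, and none of the conditions is affected by extension of scalars.

*ii)* If $\mathfrak g$ is not semisimple, some polynomial Poisson vector field on $\mathfrak g^*$ fails to be tangent to the coadjoint orbits. In the non-perfect case, a nonzero character of $\mathfrak g$ gives a constant field with this property. In the perfect case, use Lemma 6 and clear denominators by an element of $Z$. For a real Lie algebra we may take real or imaginary parts. So the first *smooth* Poisson cohomology of $\mathfrak g^*$ is also nonzero whenever $\mathfrak g$ is not semisimple.

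## 6 Degree two: linearization

**6.1.** The next lemma produces a new bracket from two Poisson derivations that commute up to a Hamiltonian one. It is an algebraic form of Vorobjev's coupling construction [Vo].

**Lemma 7.** *Let $X,Y$ be Poisson derivations of a Poisson algebra, with $[X,Y]=\{h,-\}$. Let $c$ be a Poisson central element such that $1-ch$ is invertible. Then*
$$\{f,g\}'=\{f,g\}+\frac{c}{1-ch}\,\big(X(f)Y(g)-Y(f)X(g)\big)$$
*is a Poisson bracket.*

**Proof.** Put $\varphi=c/(1-ch)$ and $\omega(f,g)=X(f)Y(g)-Y(f)X(g)$. All sums below run over the cyclic permutations of three elements $f,g,l$. For a derivation $D$, put $\Delta(D)=\sum\omega(f,g)D(l)$. This is a determinant with rows given by $X,Y,D$, so $\Delta(X)=\Delta(Y)=0$.

Since $X$ and $Y$ are Poisson derivations,
$$\sum\big(\{\omega(f,g),l\}+\omega(\{f,g\},l)\big)=0.$$
In the expansion of $\sum\omega(\omega(f,g),l)$, the terms in $X^2$ and $Y^2$ cancel, which leaves
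$$\sum\omega(\omega(f,g),l)=-\Delta([X,Y]).$$
The Jacobi sum of $\{-,-\}'$ is therefore
$$\Delta\big(\{\varphi,-\}\big)+\varphi\,\Delta\big(\omega(\varphi,-)\big)-\varphi^2\Delta([X,Y]).$$
The middle term is zero, because $\omega(\varphi,-)$ is a combination of $X$ and $Y$. The other two terms cancel, because $\{\varphi,-\}=\varphi^2\{h,-\}$. $\Box$

**6.2. Proof of Theorem C.** *i)* By (2) and Lemma 6, the image $\mathcal D$ of $a$ has dimension $u$ over $K$. It is closed under commutators. A derivation of $K$ is determined by its values on $C_1,\dots,C_r$. After renumbering the $C_i$, we can therefore choose a basis $D_1,\dots,D_u$ of $\mathcal D$ with
$$D_i(C_j)=\delta_{ij}\qquad(1\le i,j\le u).$$
The commutator $[D_1,D_2]$ lies in $\mathcal D$ and annihilates $C_1,\dots,C_u$. So it is zero.

Lift $D_1,D_2$ to Poisson derivations $X,Y$ of $B$. By Lemma 6, $[X,Y]=\{h,-\}$ for some $h\in B$. Choose a nonzero $c\in Z$ such that $ch$ and $c\,X\wedge Y$ are polynomial. After multiplying $c$ by the square of a nonconstant homogeneous invariant, we may assume that both vanish to order at least two at the origin. Lemma 7, applied in $\mathbb C(\mathfrak g^*)$, shows that
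$$\Pi=\pi+\frac{c}{1-ch}\,X\wedge Y$$
is a Poisson structure. It is regular at the origin and has linear part $\pi$. Furthermore,
$$\Pi^{k+1}=(k+1)\,\frac{c}{1-ch}\;\pi^k\wedge X\wedge Y.$$
This is nonzero, since contracting $\pi^k\wedge X\wedge Y$ with $dC_1\wedge dC_2$ gives $\pm\pi^k$. On the other hand $\pi^{k+1}=0$. So $\Pi$ is not isomorphic to $\pi$, even formally.

*ii)* Let $\Pi=\pi+\pi_2+\pi_3+\cdots$ be a formal Poisson structure, where $\pi_j$ has homogeneous coefficients of degree $j$. Then
$$\Pi_\hbar=\pi+\hbar\pi_2+\hbar^2\pi_3+\cdots$$
is a Poisson bracket on $B[[\hbar]]$. By (2), $HP^2(B)=0$.

The first nonzero term of a deformation of $\pi$ is a cocycle, hence a coboundary. If it occurs in order $j$, it is removed by an automorphism $\exp(\hbar^jD)$, with $D$ a derivation of $B$. The product of these automorphisms converges $\hbar$-adically and takes $\Pi_\hbar$ to $\pi$.

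Hence $\Pi_\hbar^{k+1}=0$. Comparing coefficients of $\hbar$ gives $\Pi^{k+1}=0$. Finally $\Pi^k\neq0$, because its lowest term is $\pi^k$. $\Box$

**6.3.** The following necessary conditions can be checked without knowing $u$.

**Corollary 8.** *Suppose that $\mathfrak g=\mathfrak s\ltimes\mathfrak n$ is nondegenerate. Then:*

*i) the index of $\mathfrak g$ is at most $\operatorname{rank}\mathfrak s+1$;*

*ii) for every ideal $\mathfrak a\subseteq\mathfrak n$ of $\mathfrak g$, the group $G$ has an orbit of codimension at most one in $\mathfrak a^*$;*

*iii) the centre of $\mathfrak n$ has dimension at most $\dim\mathfrak s+1$.*

**Proof.** By Theorem C we have $u\le1$. Point *i)* follows, since $r-u$ is the dimension of a torus of $G$.

If *ii)* fails, Rosenlicht's theorem gives two algebraically independent rational invariants on $\mathfrak a^*$. Regard them as functions on $\mathfrak g^*$. At a general point $\xi$, their differentials are independent elements of $\mathfrak a\cap\mathfrak g_\xi$. These elements are nilpotent, so $u\ge2$, a contradiction.

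For *iii)*, apply *ii)* to the centre of $\mathfrak n$, on which $G$ acts through $G_0$. $\Box$

**6.4. Remark.** Both behaviours occur when $u=1$. The algebra $\mathfrak s\times\mathbb C$ is nondegenerate by a theorem of Molinier, while the two algebras of 2.2 are degenerate; see [DZ] for both facts.

## 7 Truncated current algebras

**7.1.** Let $\mathfrak s$ be semisimple of rank $l\geq1$, with Cartan subalgebra $\mathfrak h$ and exponents $m_1,\dots,m_l$. Put $R=\mathbb C[t]/(t^m)$ and $\mathfrak g=\mathfrak s\otimes R$. This is a perfect Lie algebra with Levi factor $\mathfrak s$.

**Proposition 9.** *We have $u=(m-1)l$. The Poincaré polynomial of $HP^*(S)\otimes_ZK$ is*
$$(1+q)^{(m-1)l}\prod_{i=1}^l\big(1+q^{2m_i+1}\big).$$

**Proof.** Extend the Killing form of $\mathfrak s$ by $R$-linearity and take the coefficient of $t^{m-1}$. This gives an invariant nondegenerate form, which identifies $\mathfrak g^*$ with $\mathfrak g$.

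An element whose constant term is regular semisimple can be conjugated into $\mathfrak h\otimes R$, one power of $t$ at a time. Its centralizer is then $\mathfrak h\otimes R$. The nilpotent elements of this centralizer form $\mathfrak h\otimes tR$, so $u=(m-1)l$. The formula follows from Theorem A. $\Box$

**7.2. Remark.** The Duflo map induces an isomorphism of algebras $H^*(\mathfrak g,S)\simeq H^*(\mathfrak g,U(\mathfrak g))$ [PT]. So the same polynomial gives the ranks of the groups $HH^j(U(\mathfrak g))$ over the centre of $U(\mathfrak g)$. In particular the module of outer derivations has rank $(m-1)l$, which is unbounded for fixed $\mathfrak s$.
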